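\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\grad}{\nabla}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Well-posedness for Patlak-Keller-Segel and Navier-Stokes in $\R^2$ with Measure Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bedrossian and Masmoudi: the planar parabolic-elliptic Patlak-Keller-Segel system (PKS) has a unique local mild solution for every finite non-negative measure whose atoms are smaller than $8\pi$, and the solution map is locally Lipschitz in total variation. The same proof covers the Navier-Stokes equations (NSE) with a finite measure as initial vorticity. The solution is never decomposed and no spectral theory is used. A blow-up argument reduces uniqueness and Lipschitz dependence to two rigidity statements about a single Dirac mass, which follow from the isoperimetric inequality and from Wirtinger's inequality.
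\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the Cauchy problem for the Patlak-Keller-Segel model of chemotaxis in the plane,
\begin{equation}\label{PKS}
u_t+\grad\cdot(u\grad c)=\Delta u,\qquad -\Delta c=u,
\end{equation}
when the initial density is a finite measure. The scaling $u\mapsto\kappa u(\kappa t,\sqrt\kappa\,x)$ preserves both the equation and the mass, so this class of data is critical. An atom generates a drift of size $t^{-1/2}$, whose effect does not become small on short time intervals. For small atoms, Biler \cite{Biler} obtained a unique solution by contraction. For atoms below the critical mass $8\pi$, Senba and Suzuki \cite{SS} constructed weak solutions, and Bedrossian and Masmoudi \cite{BM} proved existence, uniqueness and Lipschitz dependence of mild solutions.

The same difficulty arises for the vorticity form of the Navier-Stokes equations,
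\begin{equation}\label{NSE}
u_t+\grad^\perp\Psi\cdot\grad u=\Delta u,\qquad \Delta\Psi=u.
\end{equation}
Here existence for measure data goes back to \cite{Cottet,GMO}. Uniqueness was proved for a Dirac mass by Gallay and Wayne \cite{GW} and in general by Gallagher and Gallay \cite{GG}, and Lipschitz dependence was proved in \cite{BM}.

Following \cite{GG}, the proof in \cite{BM} splits the solution into a self-similar solution at each large atom, a correction attached to each of these, and a diffuse part. It then solves the coupled system for the pieces. This requires a spectral gap for the linearization at the self-similar profile (see Campos and Dolbeault \cite{CD}), the transfer of that gap to polynomially weighted spaces, an analysis of the advection-diffusion flow generated by several atoms, and a proof that every mild solution splits in the prescribed way.

The existence part has since been simplified. Biler and Zienkiewicz \cite{BZ} used localized moments, Wei \cite{Wei} found a monotonicity formula giving global solutions for $L^1$ data of mass at most $8\pi$, and Fournier and Tardy \cite{FT} gave a short construction of weak solutions of mass less than $8\pi$. None of these works treats uniqueness in the presence of large atoms, and we know of no proof of it for PKS other than that of \cite{BM}. For NSE in a half-plane, Tan, Wang and Wu \cite{TWW} recently combined an inversion of the linearization at each vortex with a rescaling argument. They take the decay estimate of \cite{GW} and the uniqueness theorem of \cite{GG} as inputs.

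Our aim is to prove the full result of \cite{BM}, for both equations at once, from textbook tools. The proof has four ingredients, which we list together with their antecedents.
\begin{itemize}
\item[(a)] We compare two arbitrary solutions directly. If the Lipschitz estimate fails, we normalize their difference and zoom in where it is largest, as in Simon's proof of the Schauder estimates \cite{Simon}. At most one atom survives in the limit, so interactions between atoms never have to be estimated. Rescaling limits also appear in \cite{GG,BM}, where they identify the leading profile at each atom.
\item[(b)] An explicit barrier gives a smoothing estimate for \emph{every} drift of size $Kt^{-1/2}$. Estimates of this shape are proved in \cite{GG,BM} for the particular drifts needed there. The two-point maximum principle we use is that of \cite{IL,AC}.
\item[(c)] The solution issued from a Dirac mass is radial, by the isoperimetric inequality and the second moment identity. The idea of playing symmetrization against the second moment is due to Gallagher, Gallay and Lions \cite{GGL}. For PKS see \cite{DNR} and \cite[Appendix B]{BM}. We replace the comparison theorem for rearrangements by a direct computation. Radial solutions are then handled through their mass function, as in \cite{BKLN}.
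\item[(d)] For the linearization at that solution $U$, the weight $\abs{x}/\abs{\grad U}$ makes the nonlocal term vanish from the energy identity, and what remains has a sign by Wirtinger's inequality. This replaces the spectral analysis. For NSE the weight reduces to the Gaussian weight of \cite{GW}, and it is a relative of Arnold's weights (see \cite{GS}). We have not seen it used for PKS.
\end{itemize}
For completeness we also prove existence, by localizing Wei's monotonicity formula. The resulting bound is the one obtained in \cite{BZ}.

\subsection{Results}
We write \eqref{PKS} and \eqref{NSE} as
\begin{equation}\label{eq}
u_t+\grad\cdot(uv)=\Delta u,\qquad v=B*u,
\end{equation}
where
\[
B(x)=-\frac{x}{2\pi\abs x^2},\quad\chi=1\quad\text{(PKS)},\qquad\qquad B(x)=\frac{x^\perp}{2\pi\abs x^2},\quad\chi=0\quad\text{(NSE)}.
\]
The parameter $\chi$ records which equation is meant. Let $\M$ be the space of finite signed Borel measures on $\R^2$ with the total variation norm. A measure $\mu\in\M$ is \emph{admissible} for PKS if $\mu\ge0$ and $\max_x\mu(\{x\})<8\pi$. Every $\mu\in\M$ is admissible for NSE. The notion of solution is that of \cite{BM}, with $\grad c$ understood as $B*u$.

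\begin{definition}[Mild solution]
A \emph{mild solution} on $[0,T]$ with datum $\mu$ is a weak$^\star$ continuous map $u:[0,T]\to\M$, non-negative in the case of PKS, such that $u(0)=\mu$, $\sup_{0<t\le T}t^{1/4}\norm{u(t)}_{4/3}<\infty$ and
\[
u(t)=e^{t\Delta}\mu-\int_0^te^{(t-s)\Delta}\grad\cdot(uv)(s)\,ds,\qquad 0<t\le T.
\]
We call $u$ a \emph{$K$-solution} if in addition $\norm{u(t)}_1+t\norm{u(t)}_\infty\le K$ on $(0,T]$.
\end{definition}

The next two theorems hold for both equations.

\begin{theorem}\label{thm:main}
For every admissible $\mu$ there are $T>0$ and a mild solution on $[0,T]$ with datum $\mu$. Any two mild solutions with datum $\mu$ coincide on their common interval of existence.
\end{theorem}

\begin{theorem}\label{thm:lip}
For every admissible $\mu$ there are $\delta,T,C>0$ with the following property. If $\mu^1,\mu^2$ are admissible and $\norm{\mu^i-\mu}_\M\le\delta$, then the corresponding mild solutions exist on $[0,T]$ and
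\[
\sup_{0<t\le T}t^{1-1/p}\norm{u^1(t)-u^2(t)}_p\le C\norm{\mu^1-\mu^2}_\M,\qquad1\le p\le\infty .
\]
\end{theorem}

Theorem \ref{thm:main} contains \cite[Theorem 2]{BM}. Theorem \ref{thm:lip} with $\mu^1=\mu$ and $p=1,4/3$ is \cite[Theorem 3]{BM}. Since we argue by contradiction, our constants are not explicit.

The next proposition collects everything we need about self-similar solutions. We regard radial functions as functions of $\sigma=\pi\abs x^2$.

\begin{proposition}[The solution issued from a Dirac mass]\label{prop:dirac}
Let $\alpha\in\R$ and $z\in\R^2$.
\begin{itemize}
\item[(i)] There is at most one mild solution $U$ on $[0,1]$ with datum $\alpha\delta_z$.
\item[(ii)] If $\alpha>0$ and $z=0$, then $U$ is radial and self-similar. With $P:=-\partial_\sigma U$ and constants depending on $U$,
\begin{equation}\label{Ubounds}
0<U\lesssim t^{-1}e^{-\abs x^2/4t},\qquad U/t\lesssim P\lesssim U/t .
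\end{equation}
\end{itemize}
\end{proposition}

\subsubsection*{Notation and Conventions}
We write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$, $p'$ for the conjugate exponent, and $D(x,r)$ for the open disc. The notation $f\lesssim_Kg$ means $f\le C(K)g$, and the subscript is dropped when the dependence is clear. Weak$^\star$ convergence is tested against continuous functions vanishing at infinity. For non-negative solutions, conservation of mass makes this equivalent to testing against bounded continuous functions. In polar coordinates $(\sigma,\theta)$ we write $\avg f(\sigma)$ for the mean of $f$ over $\theta$, so that $\int f\,dx=\int_0^\infty\avg f\,d\sigma$.

We use without proof the heat kernel bounds, the linear parabolic theory for bounded drifts, and the local theory of \eqref{eq} for data in $L^1\cap L^\infty$. No result of \cite{BM} or \cite{GG} is used.

\section{Preliminaries}
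For both equations the kernel $B$ is odd, $\abs{B(x)}=(2\pi\abs x)^{-1}$, and
\begin{equation}\label{Bid}
\grad\cdot(B*f)=-\chi f,\qquad x\cdot B(x)=-\frac{\chi}{2\pi}.
\end{equation}
The Hardy-Littlewood-Sobolev and H\"older inequalities give
\begin{equation}\label{Best}
\norm{B*f}_{\frac{2p}{2-p}}\lesssim\norm f_p\quad(1<p<2),\qquad
\norm{B*f}_\infty\lesssim\norm f_1^{1-p'/2}\norm f_p^{p'/2}\quad(2<p\le\infty).
\end{equation}
In particular, a $K$-solution satisfies $\sqrt t\norm{v(t)}_\infty\lesssim K$.

We say that $w$ \emph{has datum $\nu\in\M$ and flux $\Phi$} on $(0,T]$ if $\sup_t\sqrt t\norm{\Phi(t)}_1<\infty$ and
\begin{equation}\label{duhamel}
w(t)=e^{t\Delta}\nu-\int_0^te^{(t-s)\Delta}\grad\cdot\Phi(s)\,ds .
\end{equation}
Then $\norm{w(t)}_1\lesssim\norm\nu_\M+\sup_s\sqrt s\norm{\Phi(s)}_1$ and $\int w(t)\,dx=\nu(\R^2)$. Moreover
\begin{equation}\label{trace}
w(t)=e^{t\Delta}\nu+\grad\cdot H(t),\qquad\norm{H(t)}_1=O(\sqrt t),
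\end{equation}
so $w(t)\rightharpoonup^\star\nu$ as $t\searrow0$. Restarting \eqref{duhamel} at time $t/2$ and using the heat kernel bounds, we get
\begin{equation}\label{smooth}
t^{1-\frac1p}\norm{w(t)}_p\lesssim\sup_s\norm{w(s)}_1+\sup_ss^{\frac32-\frac1r}\norm{\Phi(s)}_r\qquad\text{if }\ 0\le\frac1r-\frac1p<\frac12 .
\end{equation}

\begin{lemma}\label{lem:reg}
Every mild solution is a $K$-solution for some $K$.
\end{lemma}
\begin{proof}
By \eqref{Best}, $\norm{uv}_1\lesssim\norm u_{4/3}^2\lesssim t^{-1/2}$, so $u$ is bounded in $L^1$. We apply \eqref{smooth} three times. With $(r,p)=(1,\frac85)$ it gives $\norm u_{8/5}\lesssim t^{-3/8}$. Hence $\norm v_8\lesssim t^{-3/8}$ and $\norm{uv}_{4/3}\lesssim t^{-3/4}$. With $(r,p)=(\frac43,3)$ it gives $\norm u_3\lesssim t^{-2/3}$. Hence $\norm v_\infty\lesssim t^{-1/2}$ and $\norm{uv}_3\lesssim t^{-7/6}$. With $(r,p)=(3,\infty)$ it gives $\norm u_\infty\lesssim t^{-1}$.
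\end{proof}

By the usual parabolic bootstrap, a $K$-solution is smooth for $t>0$. On each $[s,T]$ with $s>0$, all derivatives of $u$ are bounded in $L^1\cap L^\infty$, and all derivatives of $v$ are bounded. Since $B$ is odd, every smooth $\varphi(t,x)$ that is bounded together with its derivatives satisfies
\begin{equation}\label{weak}
\frac d{dt}\int\varphi u\,dx=\int(\varphi_t+\Delta\varphi)u\,dx+\frac12\iint\big(\grad\varphi(x)-\grad\varphi(y)\big)\cdot B(x-y)\,u(x)u(y)\,dx\,dy .
\end{equation}
The kernel of the double integral is $O(\norm{D^2\varphi}_\infty)$.

\begin{lemma}\label{lem:comp}
Let $w_n$ have datum $\nu_n$ and flux $\Phi_n$ on $(0,T]$. Suppose that $\nu_n\rightharpoonup^\star\nu$ and that $\sqrt t\norm{\Phi_n}_1+t^{3/2}\norm{\Phi_n}_\infty$ is bounded uniformly in $n$ and $t$. Then, along a subsequence, $w_n\to w$ and $B*w_n\to B*w$ locally uniformly on $(0,T]\times\R^2$. If also $\Phi_n\to\Phi$ locally uniformly, then $w$ has datum $\nu$ and flux $\Phi$.

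In particular, a sequence of $K$-solutions whose data converge weak$^\star$ has a subsequence converging to a $K$-solution with the limiting datum.
\end{lemma}
\begin{proof}
By \eqref{smooth}, $\norm{w_n}_1+t\norm{w_n}_\infty$ is uniformly bounded. The fluxes are bounded for $t\ge s>0$, so the $w_n$ are uniformly H\"older continuous there, and the Arzel\`a-Ascoli theorem applies. The velocities converge because $B$ is locally integrable and vanishes at infinity. For $\varphi\in C_c^\infty$,
\[
\int\varphi\,w_n(t)\,dx=\int e^{t\Delta}\varphi\,d\nu_n+\int_0^t\!\!\int\grad e^{(t-s)\Delta}\varphi\cdot\Phi_n(s)\,dx\,ds .
\]
The inner integral on the right is $O(s^{-1/2})$ and converges for each $s$, so we may pass to the limit.
\end{proof}

\subsection{Outline of the proof}
Existence follows from Lemma \ref{lem:comp} once regularized data are known to produce $K$-solutions with uniform $K$ and $T$ (\S\ref{sec:apriori}). Uniqueness and Lipschitz dependence both follow from the estimate
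\[
\sqrt t\norm{v^1(t)-v^2(t)}_\infty\lesssim\norm{\mu^1-\mu^2}_\M
\]
for small $t$ (\S\ref{sec:blowup}). Suppose that it fails, and rescale. By Proposition \ref{prop:dirac}, both solutions converge to the same solution $U$, issued from a Dirac mass. Their normalized difference converges to a non-zero solution of the linearization at $U$ with zero datum, and Proposition \ref{prop:liouville} below says that there is none.

Section \ref{sec:main} proves Theorem \ref{thm:main} and Section \ref{sec:lip} proves Theorem \ref{thm:lip}. Proposition \ref{prop:linear} is proved in Appendix \ref{apx:linear}, and Propositions \ref{prop:dirac} and \ref{prop:liouville} in Appendix \ref{apx:dirac}. The appendices do not depend on Sections \ref{sec:main} and \ref{sec:lip}.

\subsection{Linear Estimates}
Let $b$ and $F$ be smooth vector fields on $(0,T]\times\R^2$. Assume that on each $[s,T]$ with $s>0$ the derivatives of $b$ are bounded and those of $F$ are bounded in $L^1\cap L^\infty$. Assume also that, for some $K\ge1$ and $N\ge0$,
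\[
\sqrt t\norm{b(t)}_\infty\le K,\qquad\sqrt t\norm{F(t)}_1+t^{3/2}\norm{F(t)}_\infty\le N .
\]
For $0<s<t$, let $S(t,s)$ be the propagator of $w_t+\grad\cdot(bw)=\Delta w$. It has a non-negative kernel and preserves integrals, so it is a contraction on $L^1$.

\begin{proposition}\label{prop:linear}
There is $\lambda=\lambda(K)\in(0,\frac14)$ such that the following hold.
\begin{itemize}
\item[(i)] If $H$ and $\grad\cdot H$ are in $L^1$, then
\begin{equation}\label{Sdiv}
\norm{S(t,s)\grad\cdot H}_1\lesssim_K(t-s)^{-1/2}\,(t/s)^{1/2-\lambda}\norm H_1,\qquad0<s<t\le T.
\end{equation}
\item[(ii)] If $w$ has datum $\nu$ and flux $bw+F$, then
\[
\norm{w(t)}_1\le\norm\nu_\M+C(K)N,\qquad t\norm{w(t)}_\infty\lesssim_K\norm\nu_\M+N .
\]
If $\nu=0$, then $w(t)=-\int_0^tS(t,s)\grad\cdot F(s)\,ds$, and the integral converges in $L^1$.
\end{itemize}
\end{proposition}

\begin{proposition}[Rigidity of the linearized equation]\label{prop:liouville}
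Let $U$ be a mild solution on $[0,1]$ with datum $\alpha\delta_z$, and let $V=B*U$. Suppose that $\norm{f(t)}_1+t\norm{f(t)}_\infty$ is bounded on $(0,1]$, and that $f$ has datum $0$ and flux $Vf+U\,(B*f)$. Then $f\equiv0$.
\end{proposition}

\section{Existence and Uniqueness: Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{A Priori Bound}\label{sec:apriori}
\begin{proposition}\label{prop:apriori}
Given $M,\rho>0$ and $0<\beta<8\pi$, there are $T\in(0,1]$ and $K\ge1$ with the following property. Let $u_0\in L^1\cap L^\infty$ with $\norm{u_0}_1\le M$. For PKS, assume also that $u_0\ge0$ and $\int_{D(x,2\rho)}u_0\le\beta$ for all $x$. Then there is a $K$-solution on $[0,T]$ with datum $u_0$.
\end{proposition}
\begin{proof}
The local theory provides a solution with $\norm{u(t)}_1\le M$, which is non-negative if $u_0$ is and which persists while $\norm{u(t)}_\infty$ stays bounded. It therefore suffices to bound $t\norm{u(t)}_\infty$. For NSE this is Nash's estimate: solutions of an advection-diffusion equation in $\R^2$ with divergence-free drift satisfy $t\norm{u(t)}_\infty\lesssim\norm{u_0}_1$, with an absolute constant \cite{CL}.

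Consider PKS. All constants below depend only on $M,\rho,\beta$. Apply \eqref{weak} to a cutoff equal to one on $D(x,\rho)$ and supported in $D(x,2\rho)$. This gives $T\in(0,1]$ such that, as long as $t\le T$ and the solution exists,
\[
\int_{D(x,\rho)}u(t)\le\beta':=\frac{\beta+8\pi}2\qquad\text{for all }x .
\]

\emph{Step 1: small discs carry little mass.} Fix $t_0\in(0,2]$ and a center, which we take to be the origin. For $\tau=t_0-t>0$ put $\varphi=e^{-\abs x^2/4\tau}$ and $I(t)=\int\varphi u\,dx$. Then $\varphi_t+\Delta\varphi=-\varphi/\tau$ and $\grad\varphi=-x\varphi/2\tau$. We have
\[
2\big(x\varphi(x)-y\varphi(y)\big)\cdot(x-y)=\big(\varphi(x)+\varphi(y)\big)\abs{x-y}^2+\big(\varphi(x)-\varphi(y)\big)\big(\abs x^2-\abs y^2\big),
\]
and the last product is non-positive. Therefore
\[
\big(\grad\varphi(x)-\grad\varphi(y)\big)\cdot B(x-y)\le\frac{\varphi(x)+\varphi(y)}{8\pi\tau}.
\]
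We use this in \eqref{weak} where $\abs{x-y}<\rho$. Elsewhere the left side is $O(\tau^{-1/2})$. With $\gamma=\min(1-\frac{\beta'}{8\pi},\frac14)>0$, we obtain
\[
I'\le-\frac I\tau+\frac{\beta'}{8\pi}\frac I\tau+\frac C{\sqrt\tau}\le-\gamma\frac I\tau+\frac C{\sqrt\tau}.
\]
Thus $(\tau^{-\gamma}I)'\le C\tau^{-\gamma-1/2}$, which gives $I(t)\lesssim(\tau/t_0)^\gamma$. Choosing $t_0=(1+\eta^2)t$, we conclude that
\begin{equation}\label{morrey}
\sup_x\int_{D(x,\eta\sqrt t)}u(t)\lesssim\eta^{2\gamma},\qquad0<\eta\le1 .
\end{equation}

\emph{Step 2: the $L^\infty$ bound.} Let $T'\le T$ be less than the existence time, and put $\Lambda=\sup_{t\le T'}t\norm{u(t)}_\infty<\infty$. Split $B*u$ at distance $\eta\sqrt t$, and use \eqref{Best} and \eqref{morrey} for the near part. This gives
\[
t\norm{v(t)}_\infty^2\le Q:=1+C\big(\eta^{2\gamma}\Lambda+\eta^{-2}\big),\qquad 0<t\le T'.
\]
Let $h=t/(2Q)$. On $[t-h,t]$ we have $h\norm v_\infty^2\le1$. We may therefore apply Proposition \ref{prop:linear}(ii), starting at time $t-h$, with $b=v$, $F=0$ and $K=1$. It yields $\norm{u(t)}_\infty\lesssim M/h$. Hence $\Lambda\lesssim\eta^{2\gamma}\Lambda+\eta^{-2}$, and a small fixed $\eta$ gives $\Lambda\lesssim1$.
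\end{proof}

\subsection{The Blow-up Argument}\label{sec:blowup}
\begin{proposition}\label{prop:stab}
Let $\mu\in\M$ and $K\ge1$. There are $\delta,C>0$ with the following property. If $u^1,u^2$ are $K$-solutions on $[0,T]$ with $T\le\delta$, and their data satisfy $\norm{\mu^i-\mu}_\M\le\delta$, then
\[
\sup_{0<t\le T}\sqrt t\norm{v^1(t)-v^2(t)}_\infty\le C\norm{\mu^1-\mu^2}_\M .
\]
\end{proposition}
\begin{proof}
Suppose not. Then there are $K$-solutions $u^1_n,u^2_n$ on $[0,T_n]$, with $T_n\le1/n$ and $\norm{\mu^i_n-\mu}_\M\le1/n$, such that
\[
N_n:=\sup_{0<t\le T_n}\sqrt t\norm{v_n^1(t)-v_n^2(t)}_\infty>n\norm{\mu_n^1-\mu_n^2}_\M .
\]
Note that $0<N_n<\infty$. Choose $t_n\le T_n$ and $x_n$ with $\sqrt{t_n}\abs{v^1_n-v^2_n}(t_n,x_n)\ge N_n/2$, and set
\[
U^i_n(t,x)=t_nu^i_n(t_nt,x_n+\sqrt{t_n}\,x),\qquad f_n=\frac{U^1_n-U^2_n}{N_n},\qquad E_n=B*f_n .
\]
The $U_n^i$ are $K$-solutions on $[0,1]$, and
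\begin{equation}\label{normal}
\sqrt t\norm{E_n(t)}_\infty\le1,\qquad\abs{E_n(1,0)}\ge\tfrac12 .
\end{equation}
The function $f_n$ has a datum of norm at most $1/n$, and its flux is $(B*U^1_n)f_n+U_n^2E_n$. By \eqref{normal} and Proposition \ref{prop:linear}(ii),
\begin{equation}\label{fn}
\norm{f_n(t)}_1+t\norm{f_n(t)}_\infty\lesssim_K1 .
\end{equation}

We next identify the limit of the data of $U_n^i$, passing to subsequences freely. Up to an error of norm at most $1/n$, both data equal the measure $A\mapsto\mu(x_n+\sqrt{t_n}A)$. If $\abs{x_n}\to\infty$, this measure tends weak$^\star$ to zero. If $x_n\to x_*$, then for every $R$
\[
\abs\mu\big(D(x_n,R\sqrt{t_n})\setminus\{x_*\}\big)\to0 .
\]
So only the possible atom at $x_*$ matters. It is moved to the point $(x_*-x_n)/\sqrt{t_n}$, which either converges or escapes to infinity. In all cases the two data have the same weak$^\star$ limit $\alpha\delta_z$, possibly with $\alpha=0$.

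By Lemma \ref{lem:comp}, $U^1_n$ and $U_n^2$ converge to $K$-solutions with datum $\alpha\delta_z$. By Proposition \ref{prop:dirac}(i) the two limits are the same solution $U$. By \eqref{fn} and Lemma \ref{lem:comp} again, $f_n\to f$ and $E_n\to B*f$ locally uniformly. The limit $f$ obeys the bound \eqref{fn}, and it has datum $0$ and flux $(B*U)f+U(B*f)$. Proposition \ref{prop:liouville} gives $f\equiv0$. But \eqref{normal} gives $\abs{(B*f)(1,0)}\ge\frac12$, a contradiction.
\end{proof}

\subsection{Conclusion of the Proof}\label{sec:concl}
\emph{Existence.} Let $\mu$ be admissible. For PKS, choose $\delta_1>0$ and $\beta<8\pi$ with $\max_x\mu(\{x\})<\beta-\delta_1$. Then there is $\rho>0$ such that $\sup_x\mu(D(x,2\rho))\le\beta-\delta_1$. Otherwise the centers of a sequence of shrinking discs would accumulate at an atom of mass at least $\beta-\delta_1$. For NSE take $\delta_1=\rho=\beta=1$.

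Let $\mu'$ be admissible with $\norm{\mu'-\mu}_\M\le\delta_1$. The functions $e^{\Delta/n}\mu'$ are averages of translates of $\mu'$, so they satisfy the hypotheses of Proposition \ref{prop:apriori} with $M=\norm\mu_\M+\delta_1$. By Lemma \ref{lem:comp}, a subsequence of the resulting solutions converges to a $K$-solution on $[0,T]$ with datum $\mu'$. Here $K$ and $T$ depend only on $\mu$. The case $\mu'=\mu$ is the existence statement.

\emph{Uniqueness.} Let $u^1,u^2$ be mild solutions on $[0,T]$ with the same datum. By Lemma \ref{lem:reg} they are $K$-solutions for some $K$. Let $t_1$ be the largest time such that they agree on $[0,t_1]$, and suppose that $t_1<T$. Then $u^i(t_1+\cdot)$ are $K$-solutions with a common datum. By Proposition \ref{prop:stab}, $v^1=v^2$ for a short time after $t_1$. Since $u^i$ is $-\grad\cdot v^i$ for PKS and $\operatorname{curl}v^i$ for NSE, this contradicts the choice of $t_1$.\qed

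\section{Lipschitz Dependence: Proof of Theorem \ref{thm:lip}}\label{sec:lip}
Take $\delta_1,K,T$ from \S\ref{sec:concl} and $\delta$ from Proposition \ref{prop:stab}. Decrease $\delta$ and $T$ so that $T\le\delta\le\delta_1$. By \S\ref{sec:concl}, the unique mild solutions $u^1,u^2$ are $K$-solutions on $[0,T]$. Their difference $w$ has datum $\mu^1-\mu^2$ and flux $v^1w+F$, where $F=u^2(v^1-v^2)$. Proposition \ref{prop:stab} gives
\[
\sqrt t\norm{F(t)}_1+t^{3/2}\norm{F(t)}_\infty\le K\sqrt t\norm{v^1(t)-v^2(t)}_\infty\lesssim\norm{\mu^1-\mu^2}_\M .
\]
Proposition \ref{prop:linear}(ii) now proves the theorem for $p=1$ and $p=\infty$. The other exponents follow by interpolation.\qed

\appendix
\section{Appendix: Advection-Diffusion with a Critical Drift}\label{apx:linear}
\subsection{Proof of Proposition \ref{prop:linear}(i)}
By scaling we may take $t=1$. Let $\varphi$ solve the adjoint equation
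\[
\varphi_s+b\cdot\grad\varphi+\Delta\varphi=0\quad(0<s<1),\qquad\varphi(1)\in C_c^\infty,\quad\abs{\varphi(1)}\le1 .
\]
Since $\int\varphi(1)\,S(1,s)\grad\cdot H\,dx=-\int\grad\varphi(s)\cdot H\,dx$, we must show that
\begin{equation}\label{gradphi}
\norm{\grad\varphi(s)}_\infty\lesssim_K(1-s)^{-1/2}s^{\lambda-1/2}.
\end{equation}
For $s\ge\frac12$ the drift is bounded by $2K$, and \eqref{gradphi} is the standard gradient bound obtained from Duhamel's formula and Gr\"onwall's lemma.

For $s\le\frac12$ we use a barrier. Put $\lambda=\frac12e^{-12K^2}$ and
\[
\omega(s,r)=s^\lambda\,\Omega(r/\sqrt s),\qquad\Omega(\eta)=1-e^{-K\eta}+\lambda\eta .
\]
Then $\omega(s,0)=0$, $\omega_r>0$ and $\omega(s,r)\ge\lambda r$. With $\eta=r/\sqrt s$,
\begin{equation}\label{barrier}
s^{1-\lambda}\Big(\omega_s+\frac{2K}{\sqrt s}\omega_r+4\omega_{rr}\Big)=\lambda\Omega-\frac\eta2\Omega'+2K\Omega'+4\Omega''\le\lambda\Big(3K-\frac\eta4\Big)-2K^2e^{-K\eta}<0 .
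\end{equation}
The last inequality is clear for $\eta\ge12K$, and for $\eta\le12K$ it follows from the choice of $\lambda$.

Let $A=1+\lambda^{-1}\norm{\grad\varphi(\frac12)}_\infty\lesssim_K1$. We claim that
\[
Z(s,x,y):=\varphi(s,x)-\varphi(s,y)-A\,\omega(s,\abs{x-y})\le0\qquad\text{for }0<s\le\tfrac12 .
\]
This holds when $s=\frac12$ and when $x=y$. Suppose that $Z$ is positive somewhere in $[s_0,\frac12]\times\R^4$, where $s_0>0$. On this time interval $\varphi$ is bounded and tends to zero uniformly as $\abs x\to\infty$, while $\omega\ge\lambda r$. Hence $Z$ attains a positive maximum there, at a point with $s<\frac12$ and $x\ne y$.

Let $n=(x-y)/\abs{x-y}$. At the maximum, $Z_s\le0$ and $\grad\varphi(x)=\grad\varphi(y)=A\omega_rn$. The second derivatives of $Z$ in the directions $(n,-n)$ and $(n^\perp,n^\perp)$ are non-positive. Adding them gives $\Delta\varphi(x)-\Delta\varphi(y)\le4A\omega_{rr}$. The equation for $\varphi$ then yields
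\[
Z_s\ge-A\Big(4\omega_{rr}+\frac{2K}{\sqrt s}\omega_r+\omega_s\Big)>0
\]
by \eqref{barrier}. This contradiction proves the claim. Letting $y\to x$ in the claim, we get $\abs{\grad\varphi(s)}\le A(K+\lambda)s^{\lambda-1/2}$, which is \eqref{gradphi}.\qed

\subsection{Proof of Proposition \ref{prop:linear}(ii)}
The drift is bounded on $[s,T]$ for each $s>0$. So, by \eqref{trace},
\[
w(t)=S(t,s)e^{s\Delta}\nu+S(t,s)\grad\cdot H(s)-\int_s^tS(t,s')\grad\cdot F(s')\,ds' .
\]
The first term has $L^1$ norm at most $\norm\nu_\M$. By \eqref{Sdiv}, the second is $O(s^\lambda)$ in $L^1$ as $s\searrow0$. The third is bounded in $L^1$ by a multiple of
\[
N\int_0^t(t-s')^{-1/2}\,t^{1/2-\lambda}\,(s')^{\lambda-1}\,ds'=C(\lambda)N .
\]
Letting $s\searrow0$ gives the $L^1$ bound and the formula for $\nu=0$. Finally,
\[
s^{\frac32-\frac1r}\norm{bw+F}_r\le Ks^{1-\frac1r}\norm w_r+N .
\]
The $L^\infty$ bound therefore follows from \eqref{smooth} with $(r,p)=(1,\frac32)$, $(\frac32,3)$ and $(3,\infty)$ in turn.\qed

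\section{Appendix: Rigidity of Self-Similar Solutions}\label{apx:dirac}
Let $U$ be a mild solution on $[0,1]$ with datum $\alpha\delta_z$, and let $V=B*U$. By Lemma \ref{lem:reg} and Proposition \ref{prop:linear}(ii),
\[
\norm{U(t)}_1\le\abs\alpha=\abs{\int U(t)\,dx},
\]
so $U$ has the sign of $\alpha$. If $\alpha=0$, then $U=0$ and Propositions \ref{prop:dirac} and \ref{prop:liouville} are trivial. The case $\alpha<0$ occurs only for NSE, and the symmetry $u\mapsto-u(t,x_1,-x_2)$ reduces it to $\alpha>0$. After a translation we may therefore assume that $\alpha>0$ and $z=0$. Then $U>0$ by the strong maximum principle.

The following lemma will be used three times.

\begin{lemma}\label{lem:1d}
Let $q\ge0$ be continuous on $(0,1]\times(0,\infty)$. Assume that $\int_0^\infty q(t,\sigma)\,d\sigma\lesssim t$, and that $q=O(\sigma)$ as $\sigma\searrow0$, locally uniformly in $t$. Suppose that
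\begin{equation}\label{1d}
q_t\le4\pi\sigma q_{\sigma\sigma}+(aq)_\sigma+h
\end{equation}
in the sense of distributions, where $a$ is smooth and bounded, $h$ is integrable, and $\int_0^\infty h(t,\sigma)\,d\sigma=0$ for every $t$. Then $q\equiv0$.
\end{lemma}
\begin{proof}
Test \eqref{1d} with a cutoff $\zeta_R(\sigma)$ that equals one on $[2/R,R]$, is supported in $[1/R,2R]$, and satisfies $\abs{\zeta_R'}+\sigma\abs{\zeta_R''}\lesssim1/\sigma$. The function $4\pi(\sigma\zeta_R)''-a\zeta_R'$ is $O(1/\sigma)$ and is supported in $[1/R,2/R]\cup[R,2R]$. Its integral against $q$ is therefore $O(1/R)$, locally uniformly in $t$. Letting $R\to\infty$, we get $\int q(t)\,d\sigma\le\int q(s)\,d\sigma\lesssim s$ for all $0<s<t$.
\end{proof}

If $n$ is a smooth solution of $n_t=4\pi\sigma n_{\sigma\sigma}+(an)_\sigma$, then $q=\abs n$ satisfies \eqref{1d} with $h=0$, by Kato's inequality.

\subsection{Proof of Proposition \ref{prop:dirac}}
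\emph{Step 1: the second moment.} Take $\varphi\in C_c^\infty$ with $0\le\varphi\le\abs x^2$ and $\varphi=\abs x^2$ near the origin. Apply \eqref{weak} to $R^2\varphi(x/R)$, whose Hessian is bounded uniformly in $R$, and integrate in time from zero. As $R\to\infty$, Fatou's lemma shows that the second moment is finite. Dominated convergence and \eqref{Bid} then give
\begin{equation}\label{moment}
2\pi\int\abs x^2U(t,x)\,dx=(8\pi\alpha-\chi\alpha^2)\,t .
\end{equation}
At a fixed time $t$, let $A(a)$ be the area of $\{U>a\}$. Among sets of area $A$, the integral of $2\pi\abs x^2$ is at least $A^2$, with equality only for the disc centered at the origin (up to null sets). Hence
\begin{equation}\label{bathtub}
\iint\min\big(U(x),U(y)\big)\,dx\,dy=\int_0^\infty A(a)^2\,da\le2\pi\int\abs x^2U\,dx,
\end{equation}
and equality forces $U(t)$ to be radial.

\emph{Step 2: equality holds in \eqref{bathtub}.} For $k\ge1$ let
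\[
j(a_1,a_2)=(a_1^{-k}+a_2^{-k})^{-1/k}\le\min(a_1,a_2),
\]
and denote its partial derivatives by subscripts. We have $j_i=(j/a_i)^{k+1}$ and $(j/a_1)^k+(j/a_2)^k=1$. It follows that $j_1+j_2\le1$ and $j_{12}>0$. Since $j$ is homogeneous of degree one,
\[
j=a_1j_1+a_2j_2,\qquad-j_{11}=\frac{a_2}{a_1}j_{12},\qquad-j_{22}=\frac{a_1}{a_2}j_{12}.
\]
Put $a_1=U(t,x)$, $a_2=U(t,y)$, $J=j(a_1,a_2)$ and $\mathbf V=(V(t,x),V(t,y))$. We have $U_t+V\cdot\grad U-\Delta U=\chi U^2$ and $\grad\cdot\mathbf V=-\chi(a_1+a_2)$. The chain rule on $\R^4$ gives
\begin{align}
J_t+\grad\cdot(J\mathbf V)-\Delta J&=j_{12}\Big(\frac{a_2}{a_1}\abs{\grad U(x)}^2+\frac{a_1}{a_2}\abs{\grad U(y)}^2\Big)-\chi a_1a_2(j_1+j_2)\nonumber\\
&\ge2j_{12}\abs{\grad U(x)}\abs{\grad U(y)}-\chi U(x)U(y).\label{Jineq}
\end{align}
Let $\ell(a)$ be the length of $\{U=a\}$. For almost every $a>0$ the set $\{U>a\}$ is smooth and bounded, and the isoperimetric inequality gives $\ell(a)^2\ge4\pi A(a)$. Thus
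\[
\ell(a_1)\ell(a_2)\ge4\pi\abs{\{U>\max(a_1,a_2)\}}
\]
for almost all $a_1,a_2$. By the coarea formula and Fubini's theorem,
\begin{align*}
\iint j_{12}\abs{\grad U(x)}\abs{\grad U(y)}\,dx\,dy&=\int_0^\infty\!\!\int_0^\infty j_{12}\,\ell(a_1)\ell(a_2)\,da_1\,da_2\\
&\ge4\pi\int\Big(\int_0^{U(x)}\!\!\int_0^{U(x)}j_{12}\,da_1\,da_2\Big)dx=4\pi\int j(U,U)\,dx=2^{-1/k}4\pi\alpha .
\end{align*}
Now integrate \eqref{Jineq} over $[s,t]\times\R^4$ against a cutoff at radius $R$. By \eqref{moment} and \eqref{bathtub}, $J$ is bounded in $L^1(\R^4)$. Since $\mathbf V$ is bounded on $[s,t]$, the terms with derivatives of the cutoff vanish as $R\to\infty$. We obtain
\[
\iint\min\big(U(t,x),U(t,y)\big)\,dx\,dy\ge\iint J(t)\,dx\,dy\ge\big(2^{-1/k}8\pi\alpha-\chi\alpha^2\big)(t-s).
\]
Let $s\searrow0$ and $k\to\infty$, and compare with \eqref{moment}. Equality holds in \eqref{bathtub}, so $U$ is radial.

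\emph{Step 3: uniqueness.} Let $m(t,\sigma)=\int_{\pi\abs x^2<\sigma}U\,dx$. Then $m_\sigma=U$, and $V=mB$ by Newton's theorem. Integrating \eqref{eq} over discs gives
\begin{equation}\label{mass}
m_t=4\pi\sigma m_{\sigma\sigma}+\chi mm_\sigma .
\end{equation}
If $U^1,U^2$ are two solutions, then $n=m^1-m^2$ solves $n_t=4\pi\sigma n_{\sigma\sigma}+(an)_\sigma$ with $a=\chi(m^1+m^2)/2$. We have $\abs n\lesssim\sigma/t$. Since the masses are equal, \eqref{moment} gives
\[
\int_0^\infty\abs n\,d\sigma\le\pi\int\abs x^2(U^1+U^2)\,dx\lesssim t .
\]
Lemma \ref{lem:1d} gives $n=0$, which proves (i).

\emph{Step 4: the profile.} By (i), $U(t,x)=\kappa U(\kappa t,\sqrt\kappa\,x)$ for $0<\kappa\le1$. Hence $tm_t=-\sigma m_\sigma$, and \eqref{mass} becomes
\[
4\pi P=\Big(\frac1t+\frac{\chi m}\sigma\Big)U .
\]
Since $0\le m/\sigma\le\norm U_\infty\lesssim1/t$, this gives the bounds on $P$. It also gives $\partial_\sigma\log U\le-1/(4\pi t)$, which yields the Gaussian bound.\qed

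\subsection{Proof of Proposition \ref{prop:liouville}}
Put $E=B*f$, so that $\abs E\lesssim t^{-1/2}$. As for $K$-solutions, $f$ is smooth for $t>0$, with derivatives in $L^1\cap L^\infty$. Also $\int f\,dx=0$. Since $\grad U=-2\pi Px$,
\begin{equation}\label{source}
g:=\grad\cdot(UE)=-2\pi P\,x\cdot E-\chi Uf .
\end{equation}

\emph{Step 1: localization.} Write $\norm w_{p,t}$ for the norm of $w/U(t)$ in $L^p(U(t)\,dx)$, and let $S$ be the propagator with drift $V$. By \eqref{Ubounds} we have $\abs{g(s)}\lesssim s^{-1}(1+\abs x/\sqrt s)\,U(s)$, and hence $\norm{g(s)}_{4,s}\lesssim1/s$.

The kernel of $S(t,s)$ is non-negative and $S(t,s)U(s)=U(t)$. So Jensen's inequality gives
\[
\frac{\abs{S(t,s)w}^4}{U(t)^3}\le S(t,s)\Big(\frac{\abs w^4}{U(s)^3}\Big).
\]
Integrating this with $w=g(s)$, and using \eqref{Sdiv} for the $L^1$ norm, we find
\[
\norm{S(t,s)g(s)}_{4,t}\lesssim s^{-1},\qquad\norm{S(t,s)g(s)}_{1,t}\lesssim(t-s)^{-1/2}\,t^{1/2-\lambda}s^{\lambda-1}.
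\]
By H\"older's inequality, $\norm\cdot_{2,t}\le\norm\cdot_{1,t}^{1/3}\norm\cdot_{4,t}^{2/3}$. The formula in Proposition \ref{prop:linear}(ii) therefore yields
\[
\norm{f(t)}_{2,t}\lesssim\int_0^t(t-s)^{-1/6}\,t^{1/6-\lambda/3}s^{\lambda/3-1}\,ds\lesssim1 .
\]
By \eqref{Ubounds} and the Cauchy-Schwarz inequality, it follows that
\begin{equation}\label{floc}
\int\frac{f^2}P\,dx\lesssim t,\qquad\int\abs x^2\abs f\,dx\lesssim t .
\end{equation}

\emph{Step 2: the radial part vanishes.} Let $n(t,\sigma)=\int_{\pi\abs x^2<\sigma}f\,dx$, so that $n_\sigma=\avg f$. Integrate the equation for $f$ over discs, using $V=mB$, \eqref{Bid} and the fact that $U$ is radial. This gives
\[
n_t=4\pi\sigma n_{\sigma\sigma}+\chi(mn)_\sigma .
\]
We have $\abs n\lesssim\sigma/t$. Since $\int f\,dx=0$, \eqref{floc} gives $\int\abs n\,d\sigma\le\pi\int\abs x^2\abs f\,dx\lesssim t$. By Lemma \ref{lem:1d}, $n=0$. Hence $\avg f=0$.

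\emph{Step 3: the rest vanishes.} Let $\cL=\partial_t+V\cdot\grad-\Delta$. For any function $Z$ that is smooth away from the origin,
\begin{equation}\label{Lavg}
\avg{\cL Z}=\big(\partial_t-\chi m\partial_\sigma-4\pi\sigma\partial_\sigma^2-4\pi\partial_\sigma\big)\avg Z .
\end{equation}
Differentiating \eqref{mass} twice in $\sigma$ gives the first identity below, and \eqref{source} gives the second:
\[
\cL P=4\pi P_\sigma+3\chi UP,\qquad\cL f=2\chi Uf+2\pi P\,x\cdot E .
\]
Put $Y=f/P$. Then
\begin{align*}
\cL(PY^2)&=2Y\cL f-Y^2\cL P-2P\abs{\grad Y}^2\\
&=\chi UPY^2+4\pi f\,x\cdot E-4\pi P_\sigma Y^2-2P\Big(4\pi\sigma Y_\sigma^2+\frac\pi\sigma Y_\theta^2\Big).
\end{align*}
We average this over circles and set $q=\avg{PY^2}$. Using \eqref{Lavg}, $m_\sigma=U$ and $q_\sigma=\avg{P_\sigma Y^2+2PYY_\sigma}$, we arrive at
\begin{equation}\label{key}
q_t-4\pi\sigma q_{\sigma\sigma}-\chi(mq)_\sigma=4\pi\avg{f\,x\cdot E}-\frac{2\pi P}\sigma\avg{(2\sigma Y_\sigma-Y)^2+Y_\theta^2-Y^2}.
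\end{equation}
By Step 2, $\avg Y=0$, so Wirtinger's inequality gives $\avg{Y_\theta^2}\ge\avg{Y^2}$. Thus $q$ satisfies \eqref{1d} with $a=\chi m$ and $h=4\pi\avg{f\,x\cdot E}$.

It remains to check the other hypotheses of Lemma \ref{lem:1d}. By \eqref{floc}, $\int\abs x\abs f\,(\abs B*\abs f)\,dx\lesssim1$, so $h$ is integrable. Since $B$ is odd, \eqref{Bid} gives
\[
\int f\,x\cdot E\,dx=\frac12\iint(x-y)\cdot B(x-y)f(x)f(y)\,dx\,dy=-\frac\chi{4\pi}\Big(\int f\,dx\Big)^2=0,
\]
that is, $\int h\,d\sigma=0$. Next, $\int q\,d\sigma\lesssim t$ by \eqref{floc}. Finally, $\avg f=0$ implies $f(t,0)=0$, and $P$ is bounded below near the origin, so $q=O(\sigma)$ as $\sigma\searrow0$. Lemma \ref{lem:1d} now gives $q\equiv0$, and hence $f\equiv0$.\qed

\end{document}
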